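# A short proof of Grisvard's shift theorem near $L^\infty$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Plinio and Temam proved that, on a polygonal domain, the regular part of the solution of the Dirichlet problem satisfies the $W^{2,p}$ estimate with constant $O(p)$. We give a short proof of their theorem. At a corner, the Hessian of the regular part differs from that of a Newtonian potential by an absolutely convergent average of rotated and dilated copies of the data. Minkowski's inequality bounds this average. The proof needs no weighted theory, no multiplier theorem and no prior regularity theory for corners.

## 1. The theorem

A *polygonal domain* is a bounded Jordan domain $\Omega\subset\mathbb C$ whose boundary is $C^{1,1}$ except at finitely many vertices $S_j$, near each of which $\Omega$ coincides with a sector of aperture $\alpha_j$. We assume $0<\alpha_j<\pi$. For real $f\in L^2(\Omega)$, let $Gf\in H^1_0(\Omega)$ be the variational solution of $\Delta u=f$.

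For each $j$, fix a smooth radial cutoff $\eta_j$, equal to $1$ near $S_j$ and supported in a disc in which $\Omega$ coincides with the sector. Let $J=\{j:\alpha_j>\pi/2\}$. In polar coordinates at $S_j$, with $0<\theta<\alpha_j$, the *singular functions* are

$$s_j=\eta_j\,\rho^{\pi/\alpha_j}\sin(\pi\theta/\alpha_j),\qquad j\in J.$$

Put $p_\Omega=2$ if $J=\emptyset$, and $p_\Omega=\max_{j\in J}4\alpha_j/(2\alpha_j-\pi)$ otherwise. Finally, let

$$\|\phi\|_{\mathrm{Exp}L^1(\Omega)}=\inf\Big\{t>0:\int_\Omega (e^{|\phi|/t}-1)\le 1\Big\}.$$

**Theorem** (Di Plinio–Temam [3]). *Let $p_\Omega\le p<\infty$ and $f\in L^p(\Omega)$. There is a unique combination $\Pi Gf=\sum_{j\in J}c_js_j$ such that $Gf-\Pi Gf\in W^{2,p}(\Omega)$. It is linear in $f$ and independent of $p$, and*

$$\|Gf-\Pi Gf\|_{W^{2,p}(\Omega)}\le C_\Omega\, p\,\|f\|_{L^p(\Omega)}.\tag{1}$$

*If $f$ is bounded, then*

$$\|D^2(Gf-\Pi Gf)\|_{\mathrm{Exp}L^1(\Omega)}\le C_\Omega\|f\|_{L^\infty(\Omega)}.\tag{2}$$

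*The constant depends only on the angles, the piecewise $C^{1,1}$ character of $\Omega$ (including its size), and the fixed cutoffs.*

If all angles are at most $\pi/2$, then $\Pi=0$. This is the case from which [3, §2] derives the Yudovich theory for the Euler equations on $\Omega$.

**The projection.** Here $\Pi$ is the projection onto $\operatorname{span}\{s_j\}$ along $W^{2,p}\cap H^1_0$, which is the one used in the proof in [3, §3.1]. The introduction of the arXiv version of [3] calls it $H^1$-orthogonal. That is a slip when $J\neq\emptyset$. Indeed, by density some $u\in C_c^\infty(\Omega)$ has a nonzero orthogonal projection onto the span, and subtracting that projection takes $u$ out of $W^{2,p}$.

### Previous results

For smooth domains, the linear growth in $p$ goes back to Yudovich [10]. For polygons, the splitting into regular and singular parts, with an unspecified constant, is Grisvard's theorem [5, Theorem 4.4.3.7]. According to [3], his proof gives $O(p^2)$. Bardos, Di Plinio and Temam [1] obtained (2) by reflection when all angles have the form $\pi/k$.

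The only proof of the full theorem known to me is that of [3], which recent work still uses as a black box [6, §4.2]. It combines:

1. Grisvard's theorem and his weighted embedding theorem;
2. Kondratiev's transformation to a strip and the Hörmander–Mikhlin theorem;
3. a power-weighted singular integral estimate, sharp in $p$, obtained from Buckley's $A_p$ bound for the maximal function;
4. separate arguments for right angles and for $2\le p<4$;
5. the $O(p)$ estimate on $C^{1,1}$ domains, quoted as known.

### What is new

The contribution of this paper is the proof. Lemma 1 replaces items 1–4 by the pointwise inequality (8), which comes from removing the pole of one explicit function of one variable. The same computation covers acute, right and obtuse angles and the whole range of $p$. It also produces Grisvard's decomposition instead of assuming it. Lemma 2 proves what is needed of item 5, so no boundary $L^p$ estimate is quoted.

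The ingredients are classical. The explicit Green function of a sector appears in [3]. It is used for Hölder estimates in acute sectors by Elgindi and Jeong [4] and by Choi [2], who also splits off the leading term of the kernel at the vertex. The formula for $c$ in Lemma 1 is the usual one for a corner coefficient. The last step of that lemma is the standard proof of Hilbert's inequality [7, Chapter IX].

## 2. Two textbook facts

Constants $C$ never depend on $p$ or on the data. We write $\partial=\frac12(\partial_x-i\partial_y)$, and $dA$ for area measure. For compactly supported $g\in L^1(\mathbb C)$, let $Ng=\frac1{2\pi}\log|\cdot|*g$. Then

$$\Delta Ng=g,\qquad 4\pi\,\partial Ng(z)=\int\frac{g(w)}{z-w}\,dA(w).\tag{3}$$

Apart from basic properties of Sobolev and harmonic functions, we use only the following results.

**(A) The Calderón–Zygmund inequality in the plane** [9, Chapter II, §§4 and 6.2]. For $2\le p<\infty$ and compactly supported $g\in L^p(\mathbb C)$, we have $\|D^2Ng\|_p\le Cp\|g\|_p$ with an absolute constant $C$.

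**(B) The Kellogg–Warschawski theorem** [8, Theorem 3.5]. A conformal map $\Psi$ of the unit disc $\mathbb D$ onto a $C^{1,1}$ Jordan domain $U$ extends to a homeomorphism of the closures, and $\Psi'$ extends continuously and without zeros to $\overline{\mathbb D}$.

We take $\Psi(0)$ to be the centre of a largest disc in $U$. The upper and lower bounds for $|\Psi'|$ then depend only on the $C^{1,1}$ character of $U$. (On the boundary, $1/|\Psi'|$ is the normal derivative of the Green function $\log|\Psi^{-1}|$, which is controlled by the usual barriers on interior and exterior tangent discs.) Fact (B) is needed only for curved sides.

## 3. The corner

Let $\Sigma=\{0<\arg z<\alpha\}$ with $0<\alpha<\pi$, and set

$$\beta=\frac\pi\alpha,\qquad \gamma=\begin{cases}0,&\alpha\le\pi/2,\\ \beta,&\alpha>\pi/2.\end{cases}$$

In both cases $0\le\gamma<2\le\beta+\gamma$. The condition $p\ge p_\Omega$ says exactly that $p\ge4/(2-\gamma)$ at every vertex.

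**Lemma 1.** *Let $4/(2-\gamma)\le p<\infty$. Suppose that $v\in H^1_0(\Sigma)$ vanishes for $|z|>R$ and that $g=\Delta v\in L^p(\Sigma)$. Put*

$$c=\frac1\pi\int_\Sigma \operatorname{Im}(w^{-\gamma})\,g(w)\,dA(w),$$

*so that $c=0$ if $\alpha\le\pi/2$. Then $|c|\le C_{\alpha,R}\|g\|_p$ and*

$$\|D^2(v-c\operatorname{Im}z^\beta)\|_{L^p(\Sigma)}\le C_\alpha\,p\,\|g\|_p.$$

*Proof.* The exponent conjugate to $4/(2-\gamma)$ is $4/(2+\gamma)$, and $4\gamma/(2+\gamma)<2$. Hölder's inequality therefore gives

$$\int_\Sigma|w|^{-\gamma}|g|\,dA\le C_{\alpha,R}\|g\|_p,\tag{4}$$

which bounds $c$.

Reflection in the bisector of $\Sigma$ preserves $\operatorname{Im}z^\beta$ and $c$. So it suffices to prove the estimate on the half-sector $\Sigma'=\{0<\arg z<\alpha/2\}$. Extend $v$ and $g$ to $\{|\arg w|<\alpha\}$ as odd functions of $\arg w$, and set $g=0$ on the rest of the plane.

*Step 1: the explicit formula.* Define $V$ almost everywhere in $\mathbb C$ by $V(z^\beta)=v(z)$. By conformal invariance of the Dirichlet integral, $V$ is a compactly supported function in $H^1(\mathbb C)$. For $\varphi\in C_c^\infty(\mathbb C)$, testing $\Delta v=g$ against $\varphi(z^\beta)-\varphi(\overline{z^\beta})\in H_0^1(\Sigma)$ gives

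$$-\int\nabla V\cdot\nabla\varphi\,dA=\int\varphi(w^\beta)g(w)\,dA(w).$$

Thus $\Delta V\in L^1$ is the image of $g\,dA$ under $w\mapsto w^\beta$. Since $V$ has compact support, $V=N(\Delta V)$, and (3) yields

$$4\pi\,\partial v(z)=\int\frac{\beta z^{\beta-1}}{z^\beta-w^\beta}\,g(w)\,dA(w).$$

If $\gamma=\beta$, then $\int w^{-\beta}g\,dA=2\pi ic$ because $g$ is odd. Hence

$$-4\pi\,\partial(c\operatorname{Im}z^\beta)=\int\frac{\beta z^{\beta-1}}{w^\beta}\,g(w)\,dA(w).$$

Add the last two formulas, using $\frac1{a-b}+\frac1b=\frac{a/b}{a-b}$. The result, which for $\gamma=0$ is just the first formula, is

$$4\pi\,\partial(v-c\operatorname{Im}z^\beta)=\int k\Big(\frac zw\Big)\frac{g(w)}{w}\,dA(w),\qquad k(\zeta)=\frac{\beta\,\zeta^{\beta+\gamma-1}}{\zeta^\beta-1}.\tag{5}$$

Here $\zeta=z/w$ lies on the Riemann surface of the logarithm, with $\arg\zeta=\arg z-\arg w$. For $z\in\Sigma'$ we have $|\arg\zeta|\le3\alpha/2$.

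*Step 2: removing the pole.* In the region $|\arg\zeta|<2\alpha$, the only pole of $k$ is $\zeta=1$, and it is simple with residue $1$. Since $2\alpha<2\pi$, the same is true of $1/(\zeta-1)$. Therefore

$$h(\zeta)=k(\zeta)-\frac1{\zeta-1}$$

is holomorphic in this region. We claim that

$$|h'(\zeta)|\le C_\alpha(1+|\zeta|)^{\gamma-2}\qquad\text{for }|\arg\zeta|\le3\alpha/2.\tag{6}$$

For $\frac12\le|\zeta|\le2$ this holds by compactness. For $|\zeta|<\frac12$ we have $k'=O(|\zeta|^{\beta+\gamma-2})=O(1)$, and for $|\zeta|>2$ we have $k'=O(|\zeta|^{\gamma-2})$. In these two ranges $(\zeta-1)^{-2}$ is $O(1)$ and $O(|\zeta|^{-2})$ respectively. This proves (6).

The real function $H=v-c\operatorname{Im}z^\beta-Ng$ is harmonic in $\Sigma$, so $|D^2H|=\sqrt8\,|\partial^2H|$. Subtract (3) from (5), which replaces $k$ by $h$, and differentiate once more:

$$4\pi\,\partial^2H(z)=\int h'\Big(\frac zw\Big)\frac{g(w)}{w^2}\,dA(w),\qquad z\in\Sigma'.\tag{7}$$

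Differentiation under the integral is legitimate. By (6), the integrand in (7) is $O(|w|^{-\gamma}|g(w)|)$ locally uniformly in $z$, and this is integrable by (4). Substituting $w=z\xi$ and using (6), we obtain the key inequality

$$\boxed{\ |D^2H(z)|\le C_\alpha\int_{\mathbb C}\frac{|g(z\xi)|}{|\xi|^{\gamma}(1+|\xi|)^{2-\gamma}}\,dA(\xi),\qquad z\in\Sigma'.\ }\tag{8}$$

*Step 3: Minkowski's inequality.* The $L^p(\mathbb C)$ norm of $z\mapsto g(z\xi)$ is $|\xi|^{-2/p}\|g\|_p$. Hence (8) gives

$$\begin{aligned}\|D^2H\|_{L^p(\Sigma')}&\le C_\alpha\|g\|_p\Big(\int_0^1t^{1-\gamma-2/p}\,dt+\int_1^\infty t^{-1-2/p}\,dt\Big)\\&=C_\alpha\|g\|_p\Big(\frac1{2-\gamma-2/p}+\frac p2\Big)\le C_\alpha\,p\,\|g\|_p,\end{aligned}$$

because $2-\gamma\ge4/p$. Adding the bound (A) for $D^2Ng$ completes the proof. ∎

## 4. Away from the corners

Fix a small $\delta>0$, and let $\Omega_\delta$ be the set of points of $\Omega$ at distance greater than $\delta$ from all the vertices.

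**Lemma 2.** *For $2\le p<\infty$ and $f\in L^p(\Omega)$, the function $u=Gf$ satisfies*

$$\|u\|_{W^{1,p}(\Omega_\delta)}\le C\|f\|_p,\qquad\|D^2u\|_{L^p(\Omega_\delta)}\le Cp\|f\|_p.$$

*Proof.* By compactness, it suffices to prove these bounds near each point $z_0\in\overline\Omega$ that is not a vertex. We use the energy estimate $\|u\|_{H^1(\Omega)}\le C\|f\|_2\le C\|f\|_p$. Write $B_r=\{|z|<r\}$, and $B_r^+$ for its upper half.

*Interior points.* If $v\in L^2(B_2)$ and $g=\Delta v\in L^p(B_2)$, then

$$\|v\|_{W^{1,2p}(B_1)}+p^{-1}\|D^2v\|_{L^p(B_1)}\le C\big(\|g\|_{L^p(B_2)}+\|v\|_{L^2(B_2)}\big).\tag{9}$$

To see this, extend $g$ by zero. Young's inequality gives $\|Ng\|_{W^{1,2p}(B_2)}\le C\|g\|_p$, since $\log|z|$ and $1/|z|$ have uniformly bounded $L^q(B_4)$ norms for $q=2p/(2p-1)\le4/3$. Fact (A) bounds $D^2Ng$. The difference $v-Ng$ is harmonic, so its $C^2(B_1)$ norm is controlled by its $L^2(B_2)$ norm. This proves (9), which settles the case $z_0\in\Omega$.

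*Boundary points.* Round off the corners of $\Omega$ to get a $C^{1,1}$ Jordan domain $U$ that coincides with $\Omega$ near $z_0$. Let $\Psi:\mathbb D\to U$ be as in (B), and put $a(t)=\operatorname{Im}\log\Psi'(e^{it})$.

The tangent to $\partial U$ at $\Psi(e^{it})$ has angle $a(t)+t+\pi/2$. This angle is a Lipschitz function of arclength, and arclength is a Lipschitz function of $t$. So $a$ is Lipschitz and periodic. Differentiating Schwarz's integral formula for $\log\Psi'$ and integrating by parts, we find

$$\frac{\Psi''(z)}{\Psi'(z)}=\frac i\pi\int_0^{2\pi}\frac{e^{it}a(t)}{(e^{it}-z)^2}\,dt=\frac1\pi\int_0^{2\pi}\frac{a'(t)}{e^{it}-z}\,dt=O\Big(\log\frac2{1-|z|}\Big).$$

Since $\int_0^1\log^q(2/t)\,dt\le2\Gamma(q+1)\le2q^q$ for $q\ge1$, it follows that $\|\Psi''\|_{L^{2p}(\mathbb D)}\le Cp$.

Precompose $\Psi$ with a suitable fixed Möbius map of the upper half-plane onto $\mathbb D$. This gives a conformal chart $\psi:B_2^+\to\Omega$ that sends $0$ to $z_0$ and the diameter into $\partial\Omega$. The set $\psi(B_1^+)$ contains all points of $\Omega$ near $z_0$, and

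$$C^{-1}\le|\psi'|\le C,\qquad\|\psi''\|_{L^{2p}(B_2^+)}\le Cp.$$

The function $v=u\circ\psi\in H^1(B_2^+)$ vanishes on the diameter and satisfies $\Delta v=|\psi'|^2f\circ\psi$. The Laplacian of its odd extension to $B_2$ is the odd extension of $\Delta v$. So (9) applies, with right-hand side at most $C\|f\|_p$. By the chain rule,

$$|\nabla u|\circ\psi\le C|\nabla v|,\qquad|D^2u|\circ\psi\le C\big(|D^2v|+|\psi''|\,|\nabla v|\big).$$

On $B_1^+$ we have $\|\psi''\nabla v\|_p\le\|\psi''\|_{2p}\|\nabla v\|_{2p}\le Cp\|f\|_p$. Both bounds now follow by changing variables. ∎

## 5. Proof of the theorem

Let $u=Gf$. Choose $\delta$ so small that, within distance $\delta$ of each $S_j$, the cutoff $\eta_j$ equals $1$ and the other cutoffs vanish. By the first bound of Lemma 2,

$$\|\Delta(\eta_ju)\|_p=\|\eta_jf+2\nabla\eta_j\cdot\nabla u+u\Delta\eta_j\|_p\le C\|f\|_p,$$

with no factor of $p$. Apply Lemma 1 to $\eta_ju$ in the sector at $S_j$. It gives numbers $c_j$, linear in $f$ and independent of $p$, with $|c_j|\le C\|f\|_p$ and $c_j=0$ for $j\notin J$. Set

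$$r=u-\sum_{j\in J}c_js_j.$$

Within distance $\delta$ of the vertices, Lemma 1 bounds $D^2r$. On $\Omega_\delta$, each $D^2s_j$ is bounded and Lemma 2 bounds $D^2u$. Together they give

$$\|D^2r\|_{L^p(\Omega)}\le Cp\|f\|_p.$$

We also have $\|r\|_{H^1}\le C\|f\|_p$. Since $\Omega$ is Lipschitz, the two fixed embeddings $H^2\subset W^{1,4}$ and $W^{2,4}\subset W^{1,\infty}$ give

$$\|r\|_{W^{1,p}}\le C\big(\|r\|_{H^1}+\|D^2r\|_p\big)$$

uniformly in $p\ge2$: use the first embedding for $p\le4$, and both for $p>4$. This proves (1).

The coefficients are unique. For $j\in J$, near $S_j$ the function $|D^2s_j|$ is a positive multiple of $\rho^{\pi/\alpha_j-2}$, which is not in $L^p$ because $(2-\pi/\alpha_j)p\ge4$.

For (2), let $\|f\|_\infty=1$, and let $C$ be the constant just obtained in (1). For an integer $n\ge1$, Jensen's inequality and (1) with $p=np_\Omega$ give

$$\frac1{|\Omega|}\int_\Omega|D^2r|^n\le\Big(\frac1{|\Omega|}\int_\Omega|D^2r|^p\Big)^{n/p}\le(Cp_\Omega n)^n\le(eCp_\Omega)^n\,n!.$$

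With $t=eCp_\Omega(1+|\Omega|)$, we conclude that

$$\int_\Omega\big(e^{|D^2r|/t}-1\big)\le|\Omega|\sum_{n\ge1}(1+|\Omega|)^{-n}=1.$$

So (1) and (2) both hold with $C_\Omega=t$. ∎

## References

[1] C. Bardos, F. Di Plinio and R. Temam, *The Euler equations in planar nonsmooth convex domains*, J. Math. Anal. Appl. 407 (2013), 69–89.

[2] J. Choi, *Well-posedness threshold of the 2D Euler equations in Hölder spaces on infinite sectors*, arXiv:2610.26315 (2026).

[3] F. Di Plinio and R. Temam, *Grisvard's shift theorem near $L^\infty$ and Yudovich theory on polygonal domains*, SIAM J. Math. Anal. 47 (2015), 159–178. Section numbers refer to arXiv:1310.5444, where the result is Theorem 2.

[4] T. M. Elgindi and I.-J. Jeong, *Finite-time singularity formation for strong solutions to the Boussinesq system*, Ann. PDE 6 (2020); arXiv:1708.02724.

[5] P. Grisvard, *Elliptic Problems in Nonsmooth Domains*, Pitman, 1985.

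[6] W. Guo, *Sobolev regularity for the two-dimensional Euler equations in planar domains with corners*, arXiv:2612.12262 (2026).

[7] G. H. Hardy, J. E. Littlewood and G. Pólya, *Inequalities*, 2nd ed., Cambridge University Press, 1952.

[8] Ch. Pommerenke, *Boundary Behaviour of Conformal Maps*, Springer, 1992.

[9] E. M. Stein, *Singular Integrals and Differentiability Properties of Functions*, Princeton University Press, 1970.

[10] V. I. Yudovich, *Some bounds for solutions of elliptic equations*, Mat. Sb. (N.S.) 59(101) (1962), supplement, 229–244.
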